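\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\BP{B(H)^+}
\newcommand\BS{B_s(H)}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\rng{\operatorname{rng}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title[Order-automorphisms of bounded observables]
{An elementary proof of Moln\'ar's theorem on order-automorphisms
of bounded observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that every order-automorphism of the set of bounded
self-adjoint operators on a complex Hilbert space of dimension at
least two has the form $A\mapsto TAT^*+X$. We give a short,
self-contained proof which treats all dimensions at once and uses
only the Cauchy--Schwarz inequality and elementary linear algebra.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

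The bounded observables of a quantum system with complex Hilbert space
$H$ are modelled by the set $\BS$ of bounded self-adjoint operators on
$H$. Comparing their expected values gives a partial order: $A\leq B$
means that $\langle Ax,x\rangle\leq\langle Bx,x\rangle$ for all
$x\in H$. We write $\BP$ for the cone of operators $A\geq 0$. An
\emph{order-automorphism} of $\BS$ or of $\BP$ is a bijection $\phi$
of that set such that
\[
A\leq B\Longleftrightarrow\phi(A)\leq\phi(B).
\]
Neither linearity nor continuity is part of the definition.

These maps were determined by Moln\'ar (Ref.~\cite{Molnar}), and our
purpose is to give a simpler proof of his two theorems. The first
concerns the positive cone.

\begin{theorem}[Moln\'ar]\label{T:cone}
If $\dim H>1$, then every order-automorphism $\phi$ of $\BP$ can be
written as
\[
\phi(A)=TAT^*\qquad(A\in\BP),
\]
where $T:H\to H$ is bounded, invertible, and linear or
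conjugate-linear.
\end{theorem}

The second, which is the main theorem, follows from it in a few lines.

\begin{theorem}[Moln\'ar]\label{T:main}
If $\dim H>1$, then every order-automorphism $\phi$ of $\BS$ can be
written as
\[
\phi(A)=TAT^*+X\qquad(A\in\BS),
\]
where $X\in\BS$ and $T:H\to H$ is bounded, invertible, and linear or
conjugate-linear.
\end{theorem}

For conjugate-linear $T$ the adjoint is defined by
$\langle Tx,y\rangle=\langle T^*y,x\rangle$. For both kinds of $T$ we
have $\langle TAT^*x,x\rangle=\langle AT^*x,T^*x\rangle$ when
$A\in\BS$, so all the maps displayed above are order-automorphisms.

Several approaches to these theorems are known. The original proof
reduces to finite dimensions, applies Rothaus's theorem on automatic
linearity (Ref.~\cite{Rothaus}), returns to $\BP$ by monotone limits,
and ends with Kadison's theorem (Ref.~\cite{Kadison}) and the
description of Jordan *-automorphisms. \v Semrl reduces the problem to
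Hua's theorem on maps preserving adjacency of Hermitian matrices
(Refs.~\cite{SemrlAdj,SemrlSurvey}). Mori and \v Semrl deduce
Theorem~\ref{T:main} from their Loewner theorem for operator domains,
which involves infinite-dimensional holomorphy (Ref.~\cite{MoriSemrl}).
For the related problem on the interval $[0,I]$, a recent simplified
proof uses the fundamental theorem of projective geometry, with a
separate argument in dimension two (Ref.~\cite{SemrlEffect}). There
are also extensions to von Neumann algebras and $C^*$-algebras
(Refs.~\cite{Mori,ElKhatiri}).

The closest approach to ours is that of Noll and Sch\"affer
(Ref.~\cite{NS}), as extended to cover $\BS$ by Lemmens, van Gaans and
van Imhoff (Ref.~\cite{LGI}). Working in general ordered vector
spaces, they show that parallel extreme half-lines have parallel
images by a geometric case analysis of three half-lines and their
transversals. This gives additivity on sums of extreme vectors, and
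passing to suprema and infima shows that the map is affine. To obtain
the operator $T$ one still needs a result such as Kadison's.

We keep their route from parallelism to additivity and simplify what
comes before and after it. Parallelism is read off from the single
inequality $\phi(tR)\leq\phi(A+tR)$, where $R$ has rank one and $t$ is
large. Additivity is needed only for operators of finite rank, where a
$2\times2$ computation produces $T$ directly. Since a positive operator
is determined by the rank-one operators below it, no extension by
limits is required. Thus the proof uses none of the structure theorems
mentioned above, nor Wigner's theorem, nor spectral theory in infinite
dimensions.

\section{Proofs}

For $x,y\in H$ let $x\otimes y$ be the operator
$z\mapsto\langle z,y\rangle x$. The positive operators of rank one
form the set $\mathcal R=\{x\otimes x:x\neq0\}$. Its complex linear
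span is the space $F(H)$ of bounded finite rank operators, and its
real span is the self-adjoint part of $F(H)$. We write $\rng A$ for
the range of $A$, and $[A,B]=\{C\in\BS:A\leq C\leq B\}$.

For $A\geq0$ the Cauchy--Schwarz inequality reads
\begin{equation}\label{E:cs}
|\langle Av,w\rangle|^2\leq\langle Av,v\rangle\langle Aw,w\rangle
\qquad(v,w\in H).
\end{equation}
In particular, $\langle Av,v\rangle=0$ implies $Av=0$. Hence
$0\leq A\leq B$ implies $\ker B\subset\ker A$, and therefore
$\rng A\subset\rng B$ if $B$ has finite rank. It follows that
$[0,R]=\{tR:0\leq t\leq1\}$ for $R\in\mathcal R$, so that two elements
of $\mathcal R$ are comparable exactly when they are proportional.

We need two lemmas. The first is well known.

\begin{lemma}\label{L:one}
Let $A,B\in\BP$.
\begin{itemize}
\item[(i)] If $A$ and $B$ majorize the same elements of $\mathcal R$,
then $A=B$.
\item[(ii)] We have $A\in\mathcal R$ if and only if $A\neq0$ and
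$[0,A]$ is totally ordered.
\end{itemize}
\end{lemma}

\begin{proof}
Whenever $\langle Av,v\rangle>0$, put
$R_v=(Av\otimes Av)/\langle Av,v\rangle\in\mathcal R$. Then
$\langle R_vv,v\rangle=\langle Av,v\rangle$, and $R_v\leq A$ by
\eqref{E:cs}.

In (i) we get $R_v\leq B$, so
$\langle Av,v\rangle\leq\langle Bv,v\rangle$ for every such $v$. Thus
$A\leq B$, and $B\leq A$ by symmetry.

In (ii) the necessity was noted above. For the sufficiency, choose $v$
with $\langle Av,v\rangle>0$. Evaluation at $v$ shows that
$R_v\nleq A/2$. Hence $A/2\leq R_v$, and $A$ has rank one.
\end{proof}

The second lemma constructs $T$.

\begin{lemma}\label{L:T}
Let $\Phi:F(H)\to F(H)$ be a linear map which sends $\mathcal R$ into
$\mathcal R$, and sends nonproportional elements of $\mathcal R$ to
nonproportional ones. Then there is a linear or conjugate-linear map
$T:H\to H$ with $\Phi(x\otimes x)=Tx\otimes Tx$ for all $x\in H$.
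\end{lemma}

\begin{proof}
Since $\mathcal R$ spans $F(H)$, the map $\Phi$ preserves adjoints.
Fix $e\neq0$ and write $\Phi(e\otimes e)=f\otimes f$. We claim that
for each $x\in H$ there is $y\in H$ such that
\begin{equation}\label{E:alt}
\Phi(x\otimes x)=y\otimes y
\quad\text{and}\quad
\Phi(x\otimes e)\in\{y\otimes f,\ f\otimes y\}.
\end{equation}

If $x=\lambda e$, take $y=\lambda f$. Otherwise
$\Phi(x\otimes x)=y\otimes y$ with $y,f$ linearly independent. Put
$M=\Phi(x\otimes e)$. For $\lambda\in\C$, the image of
$(\lambda x+e)\otimes(\lambda x+e)$ is
\[
N_\lambda=|\lambda|^2y\otimes y+\lambda M+\bar\lambda M^*+f\otimes f
\in\mathcal R.
\]
As $N_\lambda\leq N_\lambda+N_{-\lambda}
=2|\lambda|^2y\otimes y+2f\otimes f$, the range of $N_\lambda$ lies in
the span of $y$ and $f$. So
$N_\lambda=(\alpha y+\beta f)\otimes(\alpha y+\beta f)$ with scalars
$\alpha,\beta$ depending on $\lambda$. The cases $\lambda=1$ and
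$\lambda=i$ show that
\[
M=a\,y\otimes y+b\,y\otimes f+c\,f\otimes y+d\,f\otimes f
\]
for some $a,b,c,d\in\C$. The four rank-one operators here are linearly
independent, and comparing coefficients in $N_\lambda$ gives
\[
|\alpha|^2=|\lambda|^2+2\re(\lambda a),\quad
|\beta|^2=1+2\re(\lambda d),\quad
\alpha\bar\beta=\lambda b+\overline{\lambda c}.
\]
The first two expressions are nonnegative for all $\lambda$, so
$a=d=0$. For every $\lambda$ of modulus one we now have
\[
1=|\alpha\bar\beta|^2=|b|^2+|c|^2+2\re(\lambda^2bc).
\]
Hence one of $b,c$ is zero and the other has modulus one. Replacing
$y$ by $by$ if $c=0$, and by $\bar cy$ if $b=0$, we obtain
\eqref{E:alt}.

By \eqref{E:alt}, $H$ is the union of the two linear subspaces
\[
\{x:\Phi(x\otimes e)=u\otimes f\text{ for some }u\},\quad
\{x:\Phi(x\otimes e)=f\otimes u\text{ for some }u\},
\]
so one of them is all of $H$. If it is the first, the formula
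$\Phi(x\otimes e)=Tx\otimes f$ defines a linear map $T$. If it is the
second, $\Phi(x\otimes e)=f\otimes Tx$ defines a conjugate-linear map
$T$. Comparing with \eqref{E:alt}, we find that either $Tx=y$, or
$u\otimes f=f\otimes w$ where $u,w$ are $Tx,y$ in some order. The
latter equation forces $u=\mu f$ and $w=\bar\mu f$ for some
$\mu\in\C$. In every case $Tx\otimes Tx=y\otimes y=\Phi(x\otimes x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cone}]
As $0$ is the least element of $\BP$, we have $\phi(0)=0$. Consider
the increments
\[
D_R(A)=\phi(A+R)-\phi(A)\qquad(A\in\BP,\ R\in\mathcal R).
\]
The map $\phi$ carries the totally ordered interval $A+[0,R]$ onto
$\phi(A)+[0,D_R(A)]$, so $D_R(A)\in\mathcal R$ by
Lemma~\ref{L:one}(ii). Taking $A=0$, and arguing likewise for
$\phi^{-1}$, we get $\phi(\mathcal R)=\mathcal R$. On $\mathcal R$
proportionality is the same as comparability, so it is preserved by
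$\phi$ and $\phi^{-1}$. For the same reason, $D_{tR}(A)$ is
proportional to $D_R(A)$ for every $t>0$.

\smallskip
\emph{Step 1: $D_R(A)$ is proportional to $\phi(R)$.}
For every $s>0$ there is $t>0$ with $s\phi(R)=\phi(tR)$, and then
\begin{equation}\label{E:key}
s\phi(R)=\phi(tR)\leq\phi(A+tR)=\phi(A)+D_{tR}(A).
\end{equation}
If $v\in\ker D_R(A)=\ker D_{tR}(A)$, this gives
$s\langle\phi(R)v,v\rangle\leq\langle\phi(A)v,v\rangle$. Since $s$ is
arbitrary, $\phi(R)v=0$. Thus $\ker D_R(A)\subset\ker\phi(R)$. Both
operators belong to $\mathcal R$, so they are proportional.

\smallskip
\emph{Step 2: $\phi$ agrees on $\mathcal R$ with a linear map.}
We show that
\begin{equation}\label{E:inv}
D_R(A+S)=D_R(A)\qquad(A\in\BP,\ R,S\in\mathcal R).
\end{equation}
By the definition of the increments,
\[
D_R(A+S)-D_R(A)=D_S(A+R)-D_S(A).
\]
By Step 1 the left side lies in $\R\phi(R)$ and the right side in
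$\R\phi(S)$. If $S$ is not proportional to $R$, these lines meet only
in $0$, and \eqref{E:inv} follows. If $S$ is proportional to $R$,
write $S=2x\otimes x$ and use $\dim H>1$ to choose $y$ linearly
independent of $x$. In the identity
\[
S+2y\otimes y=(x+y)\otimes(x+y)+(x-y)\otimes(x-y)
\]
no term other than $S$ is proportional to $R$. Three applications of
the case already proved give
$D_R(A+S)=D_R(A+S+2y\otimes y)=D_R(A)$.

Let $\mathcal K$ be the cone of finite sums of elements of
$\mathcal R$, including $0$. For $A\in\mathcal K$, repeated use of
\eqref{E:inv} yields $D_R(A)=D_R(0)$, that is,
$\phi(A+R)=\phi(A)+\phi(R)$. Hence $\phi$ is additive on $\mathcal K$
and maps it into itself. In particular, $\phi(tA)=t\phi(A)$ for
$A\in\mathcal K$ and rational $t\geq0$. The same holds for real $t>0$,
since $p\phi(A)\leq\phi(tA)\leq q\phi(A)$ for all rationals $p,q$ with
$0\leq p\leq t\leq q$. Consequently $A-B\mapsto\phi(A)-\phi(B)$ is a
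well-defined real-linear map on $\mathcal K-\mathcal K$. Its
complexification $\Phi:F(H)\to F(H)$ agrees with $\phi$ on
$\mathcal R$.

\smallskip
\emph{Step 3: the form of $\phi$.}
Lemma~\ref{L:T}, applied to $\Phi$, provides a linear or
conjugate-linear map $T$ with
\[
\phi(x\otimes x)=Tx\otimes Tx\qquad(x\in H).
\]
Since $\phi(\mathcal R)=\mathcal R$, the kernel of $T$ is zero and its
range contains a nonzero multiple of every nonzero vector. So $T$ is
bijective. If $\|x\|\leq1$, then $x\otimes x\leq I$, whence
$Tx\otimes Tx\leq\phi(I)$ and $\|Tx\|^2\leq\|\phi(I)\|$. Thus $T$ is
bounded, and the same argument with $\phi^{-1}$ shows that $T^{-1}$ is
bounded. Finally, $T(x\otimes x)T^*=Tx\otimes Tx$, so for all
$A\in\BP$ and $x\in H$ we have
\[
Tx\otimes Tx\leq\phi(A)
\Longleftrightarrow x\otimes x\leq A
\Longleftrightarrow Tx\otimes Tx\leq TAT^*.
\]
As $T$ is surjective, Lemma~\ref{L:one}(i) gives $\phi(A)=TAT^*$.
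\end{proof}

It remains to pass from the cone to all observables.

\begin{proof}[Proof of Theorem~\ref{T:main}]
For each $A\in\BS$, the map $\phi_A(C)=\phi(A+C)-\phi(A)$ is an
order-automorphism of $\BP$, so Theorem~\ref{T:cone} applies to it.
Taking $A=0$ and $X=\phi(0)$, we obtain an operator $T$ of the
required kind with $\phi(C)=TCT^*+X$ for all $C\geq0$.

Now let $A\in\BS$ be arbitrary and put $C=\|A\|I$. By
Theorem~\ref{T:cone} we have $\phi_A(2C)=2\phi_A(C)$. Since $A+C$ and
$A+2C$ are positive, this gives
\[
\phi(A)=2\phi(A+C)-\phi(A+2C)=TAT^*+X.\qedhere
\]
\end{proof}

\section{Acknowledgements}

Several ingredients are borrowed. Detecting rank one by totally
ordered intervals, and deducing Theorem~\ref{T:main} from
Theorem~\ref{T:cone} by translations, are both done in
Ref.~\cite{Molnar}; the first idea already appears for general cones
in Ref.~\cite{NS}. Lemma~\ref{L:one}(i) and its proof are due to Busch
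and Gudder (Ref.~\cite[Theorem~1]{BG}; see also
Ref.~\cite[Section~2]{SemrlEffect}). Step~2 specializes the
parallelogram argument and the use of ``engaged'' extreme rays in
Refs.~\cite{NS,LGI}. The study of order-isomorphisms through extreme
half-lines goes back to the work on causal maps, and the estimate
\eqref{E:key} is similar in spirit to Alexandrov's use of tangent
cones along such half-lines (Ref.~\cite{Alexandrov}).
Lemma~\ref{L:T} is a variant of the known linear versions of Wigner's
theorem (compare Ref.~\cite{PP}), and the alternative between
$u\otimes f$ and $f\otimes u$ is a standard device in the theory of
rank-one preservers. The contribution of this note is the short proof
of parallelism by \eqref{E:key}, together with the direct passage from
finite rank additivity to the formula for $\phi$.

\end{document}
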